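\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The cardinalities of minimally Terracini sets in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the cardinalities of the subsets of $\PP^n$ which are minimally Terracini in degree $d$, for every $n\ge3$ and every $d\ge1000$. They are the integers from $1+\lceil nd/2\rceil$ to $\lceil\binom{n+d}{n}/(n+1)\rceil$, apart from about $\sqrt d$ explicit gaps. The same list is correct for all but finitely many pairs $(n,d)$ with $n\ge 3$ and $d\ge34$, and no value outside it occurs in any degree.
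\end{abstract}

\maketitle

\section{Introduction}

Terracini loci, defined in \cite{BC21}, parametrize the finite subsets of a variety at which the tangent spaces are linearly dependent. For Veronese varieties they describe the failure of interpolation at double points. General points are covered by the Alexander--Hirschowitz theorem \cite{AH}, so the question is which special configurations exist.

Following Ballico and Brambilla \cite{BB1}, a finite set $S$ spanning $\PP^n$ is called {\it minimally Terracini} with respect to $\Oo_{\PP^n}(d)$ if
$$h^0(\Ii_{2S}(d))>0,\qquad h^1(\Ii_{2S}(d))>0,\qquad h^1(\Ii_{2A}(d))=0\ \text{ for all }A\subsetneq S.$$
Such sets of cardinality $x$ form the locus $\TT(n,d;x)'$.

The main results of \cite{BB1} concern $n=3$ and $x\le 2d$. For $d\ge17$, the locus is non-empty in this range exactly when $x=1+\lceil3d/2\rceil$ or $x=2d$. The same paper bounds $x$ from above by $\lceil(\binom{n+d}{n}+1)/(n+1)\rceil$, and conjectures that $x\ge1+\lceil nd/2\rceil$ in every dimension. In \cite{BB2} it is shown that the cardinalities in the plane have arbitrarily many gaps as $d$ grows, and the same behaviour is conjectured for $n\ge3$.

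Here we treat all dimensions $n\ge3$ and the whole range of $x$, whose length has order $d^n$. Set
$$g(k):=\begin{cases}\binom{k+1}{2}&\text{if $d$ is odd or $k=0$,}\\[2pt] \binom k2+1&\text{if $d$ is even and $k\ge1$.}\end{cases}$$

\begin{definition}
An integer $x$ is {\it admissible} for $(n,d)$ if
$$1+\left\lceil\frac{nd}2\right\rceil\le x\le\left\lceil\frac1{n+1}\binom{n+d}{n}\right\rceil$$
and there is no integer $k\ge1$ such that
\begin{equation}\label{gap}
(n+k-1)d+3<2x<(n+k)d+2-2g(k).
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Fix $n\ge3$ and $d\ge1000$. Then $\TT(n,d;x)'\ne\emptyset$ if and only if $x$ is admissible. The same equivalence holds for all but finitely many pairs $(n,d)$ with $n\ge3$ and $d\ge34$.
\end{theorem}

Two parts of this statement do not need $d$ to be large.

\begin{theorem}\label{nec}
Fix $n\ge3$ and $d\ge3$. If $\TT(n,d;x)'\neq\emptyset$, then $x$ is admissible.
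\end{theorem}

\begin{theorem}\label{low}
Fix $n\ge3$ and $d\ge5$. If $x$ is admissible and $2x\le(n+\lfloor(d-5)/3\rfloor)d+3$, then $\TT(n,d;x)'\ne\emptyset$.
\end{theorem}

For $n=3$ and $k=1$, the interval \eqref{gap} is the gap of \cite[Theorem 1.5]{BB1}. In general \eqref{gap} can have a solution only if $2g(k)\le d-3$. So there are $\sqrt d+O(1)$ gaps, and for $d\ge13$ Theorem \ref{low} shows that none of them can be enlarged. Both conjectures quoted above follow for $n\ge3$. Theorem \ref{main} adds that after these gaps every cardinality occurs, up to the largest one permitted by counting conditions. We do not know whether its hypothesis on $d$ can be removed.

The existence statement needs three constructions. Small sets lie on curves. Large sets, including the largest, are deformations of non-minimal configurations made of many conics and some general points. In between, we attach conics to a large set in a hyperplane.

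\smallskip

Section \ref{prel} sets up the language of relations among double points. Section \ref{gaps} studies the Hilbert function of a critical scheme and proves Theorem \ref{nec}. Sections \ref{curves} and \ref{many} construct the small and the large sets, respectively. In Section \ref{middle} we cover the remaining range and prove Theorem \ref{main}.

\section{Preliminaries and notation}\label{prel}

The field $\KK$ is algebraically closed of characteristic $0$. Set $R=\KK[X_0,\dots,X_n]$, $W=\KK^{n+1}$ and $N=N_{n,d}=\binom{n+d}n$. For a subscheme $X\subset\PP^n$, let $H_X$ be its Hilbert function and let $\spn X_j\subset R_j^*$ be the annihilator of $H^0(\Ii_X(j))$. The scheme $2X$ is defined by $\Ii_X^2$. A finite scheme $X$ is {\it $j$-independent} if $h^1(\Ii_X(j))=0$.

We represent the points of a finite set $S$ by vectors of $W$. For $v=(v_p)\in W^S$ and $j\ge1$, define $\Phi(S,v)\in R_j^*$ by
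$$\Phi(S,v)(F)=\sum_{p\in S}\partial_{v_p}F(p).$$
By Euler's formula these functionals form $\spn{2S}_j$. We call $v$ a {\it relation} of degree $j$ if $\Phi(S,v)=0$. The relations form a vector space of dimension $h^1(\Ii_{2S}(j))$. The degree is $d$ unless stated otherwise.

For $G\in R_i$ and $\psi\in R_j^*$ with $i<j$, define $G\psi\in R_{j-i}^*$ by $(G\psi)(F)=\psi(GF)$. Then
\begin{equation}\label{leibniz}
G\,\Phi(S,v)=\Phi(S,v'),\qquad v'_p=G(p)v_p+\frac{\partial_{v_p}G(p)}{j-i}\,p .
\end{equation}

We also regard $\Phi$ as a morphism $W^x\times W^x\to R_d^*$, where $x=\#S$. Its differential sends $(\dot p,\dot v)$ to the functional
\begin{equation}\label{diff}
F\mapsto\sum_{p\in S}\big(\partial_{\dot v_p}F(p)+\partial_{\dot p}\partial_{v_p}F(p)\big).
\end{equation}

\begin{definition}
A finite set $S$ is a {\it circuit} if it has a unique non-zero relation $v$ up to scalars, and $v_p\ne0$ for all $p\in S$. A relation $v$ is {\it free} if $\Phi$ is smooth at $(S,v)$. Equivalently, no non-zero $F\in H^0(\Ii_{2S}(d))$ satisfies $\partial_w\partial_{v_p}F(p)=0$ for all $p\in S$ and $w\in W$. A circuit is free if its relation is free.
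\end{definition}

\begin{lemma}\label{basic}
Assume $d\ge3$.

\quad (i) A circuit of $x\le N/(n+1)$ points spanning $\PP^n$ belongs to $\TT(n,d;x)'$. A free circuit spans $\PP^n$.

\quad (ii) A circuit is $(d-1)$-independent.

\quad (iii) Let $v$ be a relation on $S$ such that $B=\{q\in S: v_q=0\}$ is non-empty. Assume that $v$ is free on $S\setminus\{q\}$ for every $q\in B$. Then $\Phi^{-1}(0)$ is smooth at $(S,v)$. If the component through $(S,v)$ contains a pair $(S',v')$ with $h^1(\Ii_{2S'}(d))=1$, then its general point is a free circuit.
\end{lemma}

\begin{proof}
In (i) we have $h^0(\Ii_{2S}(d))=N-(n+1)x+1>0$. If $S$ lies in $\{X_0=0\}$, the form $X_0^d$ shows that it is not free.

For (ii), assume $\sum c_pG(p)=0$ for all $G\in R_{d-1}$, with $c\ne0$. Then $(c_pw)_p$ is a relation for each $w\in W$, contrary to uniqueness.

In (iii), $\Phi$ is already smooth in the variables other than $(q,v_q)$. Hence $v_q$ does not vanish identically on the component. All the required conditions are open.
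\end{proof}

\begin{lemma}\label{tangent}
Let $C$ be a curve such that $\Ii_C(\rho)$ is globally generated, and let $j>\rho$. If $S\subset C_{\rm reg}$ is $(j-\rho)$-independent, then every relation of degree $j$ on $S$ consists of vectors tangent to the cone over $C$. Hence $h^1(\Ii_{2S}(j))=h^1(\Ii_{2S\cap C}(j))$.
\end{lemma}

\begin{proof}
By \eqref{leibniz} and the independence of $S$, we have $\partial_{v_p}G(p)=0$ for all $G\in H^0(\Ii_C(\rho))$ and all $p\in S$.
\end{proof}

\begin{example}\label{conic}
Let $C\subset\PP^n$ be a smooth conic and $d\ge8$. Subschemes of $C$ of degree at most $2d+1$ are $d$-independent, and those of degree $2d+2$ are not. By Lemma \ref{tangent}, any set $T$ of $d+1$ points of $C$ is a circuit, and its relation satisfies $v_p\notin\KK p$ for all $p$.

A form $F\in H^0(\Ii_{2T}(d))$ satisfies $\partial_w\partial_{v_p}F(p)=0$ for all $p,w$ if and only if its partial derivatives vanish on $2T\cap C$. By B\'ezout's theorem this means that $F$ is singular along $C$. Since $C$ is a complete intersection of type $(2,1,\dots,1)$,
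$$\dim\spn{2C}_d=(2d+1)+(2d-3)+(n-2)(2d-1)=n(2d-1).$$
\end{example}

The next lemma is a variant of the stationarity lemma of Blomenhofer and Casarotti \cite{BlC1,BlC2}, which builds on ideas of \AA dlandsvik and Nenashev. Translates are taken under $GL(W)$, which acts irreducibly on $U=R_j^*$.

\begin{lemma}\label{transl}
Let $E,E_1,\dots,E_s$ be subspaces of a subspace $D\subset U$, and let $\Sigma$ be the sum of general translates of $E_1,\dots,E_s$. If a general translate of $E$ meets $\Sigma$ non-trivially, then $\Sigma$ and $\dim E-1$ general translates of $D$ span $U$.

In particular, if $\dim D\le r$ and $m\le(\dim U)/r-r$, then the sum of $m$ general translates of $D$ is direct.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the sum of $\Sigma$ and $i$ general translates of $D$, and let $E'$ be a general translate of $E$. The non-zero spaces $E'\cap\Sigma_i$ increase with $i$, so $E'\cap\Sigma_i=E'\cap\Sigma_{i+1}$ for some $i\le\dim E-1$.

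Replace one summand of $\Sigma_i$ by a new general translate of it. The new sum lies in a space of the form $\Sigma_{i+1}$, and its intersection with $E'$ has the same dimension as before. So the intersection is unchanged. Replacing the summands one at a time, we find a non-zero vector which lies in the general $\Sigma_i$. The vectors with this property form an invariant subspace, so $\Sigma_i=U$.

For the last statement take all subspaces equal to $D$. If the sum were not direct, we would get $\dim U\le(m+r-2)r$.
\end{proof}

\begin{remark}\label{rank}
Let $\Xi$ be a linear space of bilinear forms on a product of two vector spaces, and let $\xi\in\Xi$ have maximal rank. If $c$ is in the left kernel of $\xi$ and $F$ is in its right kernel, then $\eta(c,F)=0$ for all $\eta\in\Xi$. Otherwise $\xi+\tau\eta$ would have larger rank for general $\tau$.
\end{remark}

\begin{remark}\label{reg}
We use two bounds on Castelnuovo--Mumford regularity. A connected reduced curve of degree $n+k$ spanning $\PP^n$ is $(k+2)$-regular \cite[Main Theorem]{Gi}. If $X\cap Y$ is finite, then $\operatorname{reg}(X\cup Y)\le\operatorname{reg}X+\operatorname{reg}Y$ (see \cite{Ca}, and also \cite{Gi}).
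\end{remark}

\section{Critical schemes and gaps}\label{gaps}

In this section $n,d\ge3$ and $S\in\TT(n,d;x)'$. Let $Z\subset2S$ be a {\it critical scheme}: its connected components have degree at most $2$, and it is minimal among the schemes which are not $d$-independent. By \cite[Lemmas 2.9, 2.11, 2.12]{BB1}, such a $Z$ exists, its support is $S$, and $h^1(\Ii_Z(d))=1$. Set $z=\deg Z\le2x$.

Trivialize $\Oo_Z(1)$ and let $V_j$ be the image of $R_j$ in the algebra $H^0(\Oo_Z)$. Then $V_d$ is the kernel of a functional $\lambda$. By minimality, $V_d$ contains no non-zero ideal, so the pairing $(f,f')\mapsto\lambda(ff')$ is non-degenerate. Since $V_j$ and $V_{d-j}$ are orthogonal,
\begin{equation}\label{CB}
z\ge H_Z(j)+H_Z(d-j).
\end{equation}
Moreover,
\begin{equation}\label{stab}
\text{if $uV_j\subset V_j$ for some $j\le d$, then $u\in\KK$.}
\end{equation}
Indeed $uV_d\subset V_d$, so $\lambda(u\,\cdot)$ is a multiple of $\lambda$.

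For reduced sets, Kneser's theorem for products of subspaces \cite{MZ} deduces linear growth of the Hilbert function from \eqref{stab}; see \cite{LL,DS}. We need a Lefschetz-type refinement which is valid for the non-reduced scheme $Z$. For reduced sets, its case $i=1$ is related to Bernstein's description of Hadamard products of linear spaces \cite{Be}.

\begin{lemma}\label{lef}
Let $1\le i\le d/2$ and let $\ell,s\in V_1$ be general. If $f\in V_1$ and $f\ell^i\in sV_i$, then $f\in\KK s$.
\end{lemma}

\begin{proof}
Consider the open set of pairs of units $(\ell,s)$ for which the map
$$V_1\oplus V_i\to V_{i+1},\qquad(f,w)\mapsto f\ell^i-sw,$$
has maximal rank. The kernels form a vector bundle over it. If the lemma fails, each kernel contains a pair $(f,w)$ with $f\notin\KK s$. Set $u=f/s$ and take $e\in V_1$.

The pair $(f,w)$ extends to power series with $f(\tau)(\ell+\tau e)^i=s\,w(\tau)$. The coefficient of $\tau^i$ shows that $fe^i\in\ell V_i+sV_i$. The powers $e^i$ span $V_i$, so
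\begin{equation}\label{l1}
usV_i\subset\ell V_i+sV_i .
\end{equation}
The pair also extends to power series with $w(\tau)=\ell^if(\tau)(s+\tau e)^{-1}$. Taking the coefficient of $\tau^i$ and multiplying it by $s^i$, we get
\begin{equation}\label{l2}
u\ell^iV_i\subset\ell^iV_i+s^iV_i .
\end{equation}
By \eqref{l1} and \eqref{l2}, multiplication by $u$ preserves $Q=\sum_{j=0}^i\ell^{i-j}s^jV_i\subset V_{2i}$.

Since $S$ spans $\PP^n$, the function $u$ is not constant on $S$. Hence $\KK[u]$ contains an idempotent $\varepsilon\ne0,1$, and $\varepsilon\ell^{2i}\in Q\subset V_{2i}$. There are finitely many idempotents, so one of them works for a dense set of forms $\ell$. Then $\varepsilon V_{2i}\subset V_{2i}$, contradicting \eqref{stab}.
\end{proof}

Set $h_j=H_Z(j)-H_Z(j-1)$ and $c=\lceil d/2\rceil$, and write $h_c=n+\kappa$. In general coordinates, set $\bar R=R/(I_Z,X_{n-1},X_n)$.

\begin{lemma}\label{growth}
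Let $1\le j\le c$. If $\bar R_j\ne0$, then $h_j\ge n+j-1$. In all cases $\kappa\ge0$ and $h_j\ge n+\min(j-1,\kappa)$. Consequently,
\begin{equation}\label{zbound}
z\ge(n+k)d+2-k(k+1)\qquad\text{for }0\le k\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the generic initial ideal of $I_Z$ for the reverse lexicographic order; see \cite{Gr}. It is strongly stable, and $h_j$ counts the monomials of degree $j$ in $X_0,\dots,X_{n-1}$ outside $J$. The $n$ monomials $X_aX_{n-1}^{j-1}$ are the smallest ones of degree $j$ in these variables. By Lemma \ref{lef} none of them is in $J$, so $h_j\ge n$.

If $\bar R_j\ne0$, then $X_{n-2}^j\notin J$. So all $j+1$ monomials of degree $j$ in $X_{n-2},X_{n-1}$ are outside $J$, and $h_j\ge(j+1)+(n-2)$. If $\bar R_j=0$, then $h_j\ge h_{j+1}\ge\cdots$, and so $h_j\ge h_c$.

Summing these bounds in \eqref{CB}, with $j=c$, gives \eqref{zbound}.
\end{proof}

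\begin{lemma}\label{curve}
If $\kappa\le c-2$, then $S$ lies on a connected reduced curve $C$ of degree at most $n+\kappa$. If $\deg C=n+\kappa$, then in addition $Z\subset C$, $H_Z(c)=H_C(c)$, and $R_d\to H^0(\Oo_C(d))$ is surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{growth} we have $\bar R_c=0$, so $h_c\ge\dots\ge h_d$. Suppose that all these inequalities are strict. Since $\kappa<d-c$, for $1\le j\le d-c$ we get
$$h_{d+1-j}\le n+\kappa-(d-c+1-j)<n+\min(j-1,\kappa)\le h_j .$$
As $z-H_Z(d)=1=h_0$, summing gives $z-H_Z(c)<H_Z(d-c)$, contrary to \eqref{CB}. Hence $h_t=h_{t+1}$ for some $t$ with $c\le t<d$.

We now apply a theorem of Ahn and Migliore \cite{AM}: if $\bar R_t=0$ and $h_t=h_{t+1}$, then $(I_Z)_{\le t}$ generates the saturated ideal of a $t$-regular one-dimensional scheme $Y$ of degree $h_t$. (The hypotheses say that $J$ has no generator of degree $t+1$, so the crystallization principle \cite{Gr} applies.)

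In particular $R_d\to H^0(\Oo_Y(d))$ is surjective. So the characteristic function of a connected component of $Y$ preserves $V_d$. By \eqref{stab}, $Z$ lies in a single connected component. Let $C$ be its reduction, which is a curve because $\#S>1$.

If $\deg C=n+\kappa$, then $\deg C=\deg Y$, and the ideal of $C$ in $Y$ has finite length. Its image in $\Oo_Z$ is then an ideal contained in $V_d$, hence zero. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{upper}
Let $D$ be a connected reduced curve and $A\subsetneq S$ with $A\subset D$. Then $2\#A\le d\deg D+1$. In particular, if $S\subset D$, then $2x\le d\deg D+3$.
\end{lemma}

\begin{proof}
The scheme $2A\cap D$ is $d$-independent and has degree at least $2\#A$, while $h^0(\Oo_D(d))\le d\deg D+1$.
\end{proof}

The parity of $d$ enters through the following lemma.

\begin{lemma}\label{leaf}
Let $C$ be a connected reduced curve of degree $n+k$ spanning $\PP^n$, with $k\ge2$. Assume that a general hyperplane section $\Gamma$ has $H_\Gamma(2)=n+1$. Then $C=C'\cup D$, where $D$ is a smooth rational curve, $C'\cap D$ is one reduced point, and neither $C'$ nor $D$ spans $\PP^n$.
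\end{lemma}

\begin{proof}
A general hyperplane section of a connected reduced curve spans a hyperplane in the span of the curve. So we may take $n$ points of $\Gamma$ as coordinate points. The other $k$ points $p$ impose one condition on the quadrics through them, so the non-zero vectors $(p_ip_j)_{i<j}$ are proportional. These points therefore have the same non-zero coordinates. If there were at least three such coordinates, the products would determine the point, which is impossible as $k\ge2$. Thus $\Gamma$ contains $k+2$ collinear points, and they are exactly the points of $\Gamma$ lying in the span of the others. By monodromy they form the section of a subcurve $P$ of degree $k+2\ge4$.

The curve $P$ is not a union of disjoint lines. Indeed three skew lines have at most a one-dimensional family of transversals, and a general hyperplane contains none of them. So $P$ has a connected component of degree at least $2$. Its section is collinear, so it spans a plane. This plane contains the general hyperplane section of $P$, and hence contains $P$.

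Add the other components of $C$ to $P$ one at a time, keeping the union connected. Each raises the dimension of the span by at most its degree, and their degrees add up to $n-2\ge1$. So equality holds at every step. The last component $D$ is then a rational normal curve in its span, which meets the span of the other components in one point.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}
Any $x-1$ of the double points are $d$-independent and lie on a hypersurface of degree $d$. So $(n+1)(x-1)<N$, which is the upper bound. The lower bound is \eqref{zbound} with $k=0$.

Assume that \eqref{gap} holds for some $k\ge1$. Then $d\ge k(k+1)+3$ if $d$ is odd, and $d\ge k(k-1)+6$ if $d$ is even. In both cases $k\le c-2$. By Lemma \ref{upper}, $S$ lies on no connected reduced curve of degree less than $n+k$. So Lemma \ref{curve} gives $\kappa\ge k$. If $d$ is odd or $k=1$, then \eqref{zbound} contradicts \eqref{gap}.

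Now let $d$ be even and $k\ge2$, so that $z\le(n+k)d-k(k-1)-2$. If $\kappa\ge k+1$, then \eqref{zbound} and the bound on $d$ give $z\ge(n+k)d+6-4k$. Hence $k^2-5k+8\le0$, which is impossible. Thus $\kappa=k$, and the curve $C$ of Lemma \ref{curve} has degree $n+k$.

Let $\Gamma$ be a general hyperplane section of $C$. We have $H_C(j)-H_C(j-1)\ge H_\Gamma(j)$ and $H_\Gamma(1)=n$, and $H_\Gamma$ increases strictly until it reaches $n+k$.

\smallskip
\quad (a) Assume $H_\Gamma(2)\ge n+2$. Then
$$H_Z(c)=H_C(c)\ge1+(n+k)c-k-\tbinom{k-1}2=1+(n+k)c-g(k).$$
By \eqref{CB} we get $z\ge(n+k)d+2-2g(k)$, contrary to \eqref{gap}.

\smallskip
\quad (b) Assume $H_\Gamma(2)=n+1$, and write $C=C'\cup D$ as in Lemma \ref{leaf}. Set $A=S\cap D\subsetneq S$. As $d$ is even, Lemma \ref{upper} gives $2\#A\le d\deg D$. Let $\mathcal J$ be the ideal of $C'$ in $C$. Then $\mathcal J(d)$ is a line bundle of degree $d\deg D-1$ on $D\cong\PP^1$. Its sections surject onto its restriction to the divisor $2A$ of $D$, and hence onto the quotient $\mathcal J\Oo_Z$. So this ideal lies in $V_d$ and is zero. Thus $Z\subset C'$, although $S$ spans $\PP^n$. \qed

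\section{Minimally Terracini sets on curves}\label{curves}

As in \cite[Example 6.2]{BB1}, we obtain $S$ from a square root of a line bundle. Our curves are plane curves with rational curves attached.

\begin{proposition}\label{oncurves}
Let $n\ge3$ and $k\ge0$, and assume that $\delta:=(n+k)d+2-2x$ satisfies $-1\le\delta\le2g(k)$. Let $a\le k$ be the least non-negative integer with $\delta\le2g(a)$. Assume one of the following:

\quad (i) $d\ge2k+a+5$;

\quad (ii) $d\ge3a+13$, $k\le2n$, and $n$ exceeds a suitable absolute constant.

\noindent Then $\TT(n,d;x)'\ne\emptyset$, and it contains a circuit if $\delta\ge0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We choose a connected nodal curve $C$ of degree $n+k$ and arithmetic genus $g(a)$ spanning $\PP^n$. If $a=0$, take a general rational curve. If $a\ge1$, take a smooth plane curve $P$ of degree $e$ and attach general smooth rational curves of total degree $f=n+k-e$ as follows.
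\begin{itemize}
\item If $d$ is even, let $e=a+1$, so $f\ge n-1$. Attach one curve at two points of $P$.
\item If $d$ is odd, let $e=a+2$, so $f\ge n-2$. If $f$ is odd, attach one curve at one point. If $f$ is even, attach a line and a disjoint curve of degree $f-1$, at one point each.
\end{itemize}
Set $\rho=k+2$ in case (i) and $\rho=a+6$ in case (ii). Then $\rho\ge a+2$ and $d\ge2\rho+a+1$.

By Remark \ref{reg}, $C$ is $\rho$-regular. In case (ii) this uses that, for large $n$, a general rational curve of degree $f\le3n$ in $\PP^n$ is $2$-normal, hence $3$-regular. To see this, let $s=\lceil\sqrt f\rceil$. Specialize to the monomial curve whose exponents in $[0,f]$ are those within $s$ of an endpoint and the multiples of $s$. There are $O(\sqrt n)$ of them, and their pairwise sums fill $[0,2f]$.

Suppose that $S\subset C_{\rm reg}$ satisfies
\begin{equation}\label{van}
h^1(\Oo_C(d-\rho)(-S))=0.
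\end{equation}
Then $S$ is $(d-\rho)$-independent. Lemma \ref{tangent} and regularity give
\begin{equation}\label{onC}
h^1(\Ii_{2A}(d))=h^1(\Oo_C(d)(-2A))\qquad\text{for all }A\subset S.
\end{equation}
Also $h^0(\Ii_{2S}(d))>0$, because $d\ge2\rho$.

If $a=0$, then $\delta\in\{-1,0\}$ and any $x$ points of $C\cong\PP^1$ satisfy \eqref{van}. They span $\PP^n$, and \eqref{onC} equals $1-\delta$ for $A=S$ and $0$ for $A\ne S$. So from now on $a\ge1$.

\smallskip
{\bf Step 2.} Let $E\subset P$ be a general effective divisor of degree $2g(a)-\delta$. Since $\delta\ge2g(a-1)+1\ge g(a)$, we have $\deg E\le g(a)$ and $\deg E\le2a-1$. No non-zero section of $\omega_C$ vanishes on $P$, so $E$ imposes independent conditions on $H^0(\omega_C)$. Hence $h^0(\Oo_C(E))=1$.

The line bundle $\omega_C^{-1}(d)(E)$ has degree $2x$. It has even degree on each attached curve, and therefore also on $P$. The group of line bundles of multidegree zero is divisible, so there is a line bundle $\Ll$ with $\Ll^{2}\cong\omega_C^{-1}(d)(E)$.

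The degree of $\omega_C$ is at most $0$ on the attached curves and at most $e(e-3)+2$ on $P$, and $d\ge3e-1$. It follows that on every component $Y$
$$\deg\Ll|_Y\ge\deg\omega_C|_Y+2,\qquad\deg\Ll|_Y>\deg Y.$$
By duality, the first inequality implies that $\Ll$ is globally generated. So a general $S\in|\Ll|$ consists of $x$ distinct smooth points outside $E$. By the second inequality, $S$ spans $\PP^n$.

\smallskip
{\bf Step 3.} The square of $\omega_C(\rho-d)(S)$ is $\omega_C(2\rho-d)(E)$. It has negative degree on the attached curves, and its degree on $P$ is at most
$$e(e-3)+2+(2a-1)-e(a+1)\le-2e+2a+1<0.$$
This proves \eqref{van} by duality. Now \eqref{onC} gives $h^1(\Ii_{2S}(d))=h^0(\Oo_C(E))=1$, and $h^1(\Ii_{2(S\setminus\{p\})}(d))=h^0(\Oo_C(E-2p))=0$ for all $p\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $k\ge0$ be minimal with $2x\le(n+k)d+3$. Admissibility gives $-1\le\delta\le2g(k)$, and $d\ge3k+5$ by hypothesis. Apply Proposition \ref{oncurves}(i).
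\end{proof}

\section{Minimally Terracini sets with many points}\label{many}

We call the pair $(n,d)$ {\it large} if either $n=3$ and $d\ge1000$, or $n\ge4$, $d\ge34$ and $N\ge600n^3d^2$. Every large pair satisfies $N\ge6n^3d^2$.

If $(n,d)$ is large, then so is $(n+1,d)$. For $n=3$ this follows from $N_{4,d}\ge d^4/24$, and for $n\ge4$ from $N_{n+1,d}/N_{n,d}=1+d/(n+1)\ge(1+1/n)^3$. For each $d\ge34$, the pair $(n,d)$ is large when $n\gg0$.

\begin{proposition}\label{top}
Let $(n,d)$ be large. Set $\theta=3/4$ if $n=3$ and $\theta=2/3$ if $n\ge4$.

\quad (i) If $\theta N\le(n+1)x\le N$, then $\PP^n$ contains a free circuit of $x$ points.

\quad (ii) If $N<(n+1)x\le N+n$, then $\TT(n,d;x)'\ne\emptyset$.
\end{proposition}

\begin{proof}
{\bf Step 1: a degenerate configuration.} Set
$$r=n(2d-1),\quad \mu=(n-1)d-2n,\quad m=\lfloor N/r\rfloor-r,\quad b=x-m(d+1).$$
In Example \ref{conic}, $r$ is the dimension of $\spn{2C}_d$ and $\mu$ is the codimension of $\spn{2T}_d$ in it. We have $\mu\ge n+2$, and $N\ge6n^3d^2$ gives
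\begin{equation}\label{n1}
m>3n^2d-2nd\ge\mu+nr .
\end{equation}
We also claim that
\begin{equation}\label{n2}
(m-2n-2)r+(n+1)b>N,
\end{equation}
which implies $b>0$. Set $\beta=(n+1)(d+1)/r$. Since $mr\ge N-r^2-r$, it suffices to show that
$$\beta N+(1-\beta)r^2+(2n+3)r<\theta N.$$
The last term on the left is at most $N/1000$. For $n=3$ we have $\beta<0.668$ and $r^2\le2N/9$. For $n\ge4$ we have $\beta<0.653$ and $r^2\le N/600$. In both cases the inequality follows.

Let $(C_i,T_i,v^i)$, for $1\le i\le m$, be general translates of the conic, the circuit and the relation of Example \ref{conic}. Let $B$ be a set of $b$ general points, and set
$$S=T_1\cup\dots\cup T_m\cup B,\qquad V=H^0(\Ii_{2S}(d)).$$
We prove two properties by applying Lemma \ref{transl} with $D=\spn{2C}_d$.

\smallskip
\quad (A) {\it The relations $v^1,\dots,v^m$ form a basis of the relations on $S$. Being singular along a given $C_i$ imposes $\mu$ conditions on $V$.}

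The sum of the spaces $\spn{2C_j}_d$ is direct. Start from $\spn{2C_i}_d\oplus\bigoplus_{j\ne i}\spn{2T_j}_d$ and add the spaces $\spn{2q}_d$, $q\in B$, one at a time. If some step were not direct, the lemma would give
$$N\le(n+1)(x-1)-m+\mu+nr.$$
This contradicts \eqref{n1}, because $(n+1)(x-1)<N$.

\smallskip
\quad (B) {\it No non-zero form of degree $d$ is singular along $m-n-2$ of the conics and at $b-1$ points of $B$.}

Add the spaces $\spn{2q}_d$ one at a time to $m-2n-2$ of the spaces $\spn{2C_j}_d$. By \eqref{n2} some step is not direct. By the lemma, the sum preceding that step and $n$ further spaces $\spn{2C_j}_d$ span $R_d^*$.

\smallskip
{\bf Step 2: first order deformations.} Let $M_i\subset R_d^*$ be the space of functionals
$$\xi_i:F\mapsto\sum_{p\in T_i}\partial_{\dot p}\partial_{v^i_p}F(p),\qquad(\dot p)\in W^{T_i}.$$
By Example \ref{conic}, a form singular at $T_i$ is annihilated by $M_i$ if and only if it is singular along $C_i$.

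A formal arc $S(\tau)$ through $S$ determines, through its velocity, an element $\xi=(\xi_i)\in\bigoplus M_i$. The relations on the generic member of the arc specialize to a space of relations on $S$ of the same dimension. By \eqref{diff}, each such limit $\sum c_iv^i$ satisfies $\sum c_i\xi_i|_V=0$. Hence, at the generic point of the arc,
\begin{equation}\label{first}
h^1(\Ii_{2S(\tau)}(d))\le\dim\Big\{c\in\KK^m:\sum c_i\xi_i|_V=0\Big\}.
\end{equation}
The same holds for $S\setminus\{p\}$, using $V_p:=H^0(\Ii_{2(S\setminus\{p\})}(d))$ and only the indices $i$ with $p\notin T_i$.

We will use symmetry as follows. The configurations form an irreducible variety on which the permutations of the conics act. The data $\xi$ and $c$ below vary in vector bundles over open sets, so they also have irreducible parameter spaces. Therefore a property of the general data remains true after permuting indices that play the same role.

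\smallskip
{\bf Step 3: proof of (i).} Here $\dim V=N-(n+1)x+m\ge m$. By (B), the relation $v=\sum v^i$ satisfies the freeness assumption of Lemma \ref{basic}(iii). Since $\Phi^{-1}(0)$ is smooth at $(S,v)$, formula \eqref{diff} shows that every element of
$$\Xi=\Big\{\xi\in\bigoplus M_i:\sum\xi_i|_V=0\Big\}$$
comes from an arc in $\Phi^{-1}(0)$. Take a general $\xi\in\Xi$ and a general $c$ with $\sum c_i\xi_i|_V=0$. By \eqref{first} and Lemma \ref{basic}(iii), it suffices to prove that all the $c_i$ are equal.

Suppose not. By symmetry they are then pairwise distinct. By (B), $V$ embeds in $\bigoplus M_i^*$, where it is the annihilator of $\Xi$. Let $c$ act diagonally on $\bigoplus M_i^*$, and set $V_\xi=V\cap\bigcap\ker\xi_i$. This space is non-zero, because the $\xi_i|_V$ are dependent and $\dim V\ge m$.

For $F\in V_\xi$, Remark \ref{rank} gives $\sum c_i\eta_i(F)=0$ for all $\eta\in\Xi$. So $cF\in V$, and then $cF\in V_\xi$. Thus $V_\xi$ contains an eigenvector of $c$. It is a non-zero form singular along $m-1$ of the conics, contradicting (B).

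\smallskip
{\bf Step 4: proof of (ii).} Set $t=(n+1)x-N+1\le n+1$, $I=\{1,\dots,t\}$ and $J=\{t+1,\dots,m\}$. For $p\in S$, let $I_p\subset I$ and $J_p\subset J$ consist of the indices $i$ with $p\notin T_i$. Note that $\#J_p\ge m-n-2$. By (A),
$$\dim V=\#J+1,\qquad\dim V_p=n+2-t+\#I_p+\#J_p\le n+2+\#J_p.$$
Choose general $\xi_j\in M_j$ for $j\in J$.

Let $U$ be $V_p$ or $V_p\cap H^0(\Ii_{2C_i}(d))$ with $i\in I_p$. We claim that the $\xi_j|_U$, $j\in J_p$, are either independent or have no common non-zero zero. Otherwise take a general dependence $c$ among them and a common zero $F\ne0$. By symmetry all $c_j$ are non-zero. By Remark \ref{rank}, $F$ is annihilated by all $M_j$ with $j\in J_p$, contradicting (B). The same argument applies to $U=V$ and the index set $J$. We draw three conclusions.
\begin{itemize}
\item The common kernel in $V$ of the $\xi_j$, $j\in J$, is a line $\KK F$.
\item The $\xi_j$, $j\in J_p$, are independent on $V_p$. Their common kernel $U_p$ contains $F$ and has dimension at least $\#I_p+1$.
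\item For $i\in I_p$, the restriction $M_i\to U_p^*$ is surjective. Indeed, by (A) and $\mu\ge n+2$, the space $V_p\cap H^0(\Ii_{2C_i}(d))$ has dimension at most $\#J_p$. So it meets $U_p$ trivially.
\end{itemize}

For $i\in I$, choose $\xi_i\in M_i$ general with $\xi_i(F)=0$. The $\xi_i$ with $i\in I_p$ induce general functionals on $U_p/\KK F$, so they are independent there. Hence for every $p\in S$ the $\xi_i$ with $i\in I_p\cup J_p$ are independent on $V_p$.

The form $F$ is singular along no $C_i$. For $i\in I$ this follows from the third conclusion with $p\in B$. For $i\in J$ it follows from symmetry and (B).

Consider the scheme of pairs $(S',F')$ with $F'$ singular at $S'$. Its linearized equations at $(S,F)$ are
$$\partial_w\dot F(p)+\partial_{\dot p}\partial_wF(p)=0\qquad(p\in S,\ w\in W).$$
A linear dependence among them is a relation $\sum c_iv^i$ such that $c_iM_i$ annihilates $F$ for all $i$, and so it is zero. Thus the scheme is smooth at $(S,F)$. A velocity $(\dot p)$ lifts to a tangent vector exactly when the associated functionals vanish on $F$. So our $\xi$ comes from an arc $(S(\tau),F(\tau))$.

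The generic member of this arc spans $\PP^n$ and has $h^0(\Ii_{2S(\tau)}(d))>0$. Hence $h^1(\Ii_{2S(\tau)}(d))>0$, since $(n+1)x>N$. By \eqref{first} for the sets $S\setminus\{p\}$, the doubles of its proper subsets are $d$-independent. Spanning and independence are open conditions, so $\TT(n,d;x)'\neq\emptyset$.
\end{proof}

Conics in a plane are never disjoint, so there we need a substitute. It starts from the complete intersections of \cite[Proposition 3.1]{BB2}.

\begin{lemma}\label{plane}
If $d\ge1000$ and $0.14d^2\le y\le0.15d^2$, then $\PP^2$ contains a free circuit of $y$ points.
\end{lemma}

\begin{proof}
Choose integers $a,b$ with $a+2b=d+3$ and $d/4\le a<d/4+2$. Then $b>a$ and $3b>d$. Let $S_0$ be the transversal intersection of a smooth curve $P=\{f=0\}$ of degree $a$ with a curve of degree $b$. The set $S_0$ is $(d-a)$-independent, and $2S_0\cap P$ is a complete intersection of type $(a,2b)$. By Lemma \ref{tangent} and the Cayley--Bacharach theorem, $S_0$ is a circuit, and its relation has $v_p\notin\KK p$ tangent to $P$ for all $p$.

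Add a set $B$ of $y-ab$ general points, one at a time. At each step the space of forms singular at the previous points has dimension at least $0.05d^2>d+1$. Such a space defines a generically finite map, since otherwise it would restrict injectively to a general line. So each new double point imposes three conditions, and $h^1(\Ii_{2(S_0\cup B)}(d))=1$.

Let $F$ be singular at $S_0$ with $\partial_w\partial_{v_p}F(p)=0$ for all $p\in S_0$ and all $w$. Then $F|_P$ vanishes to order $3$ on $S_0$, so $F=fF'$ because $3b>d$. Next, $F'$ vanishes on $2S_0\cap P$, so $F=f^2F''$ because $2b>d-a$. We have
$$ab+\tfrac13\tbinom{d-2a+2}2+1\le\tfrac{13}{96}d^2+2d\le y.$$
By the Alexander--Hirschowitz theorem, if $F''$ is singular at $\#B-1$ points of $B$, then $F''=0$. Now apply Lemma \ref{basic}(iii).
\end{proof}

\section{The intermediate cardinalities}\label{middle}

Let $n\ge3$, $d\ge8$ and $H=\{X_0=0\}$. Take a smooth conic $C\not\subset H$ and a set $T$ of $d$ points of $C\setminus H$. The divisor $2T+(C\cap H)$ of $C$ has degree $2d+2$. So $\spn{2T\cap C}_d$ and $\spn{C\cap H}_d$ meet in a line $\KK\varphi$. The scheme $2T$ is $d$-independent, so $\varphi=\Phi(T,w)$ for a unique $w$. By Example \ref{conic}, all the $w_p$ are non-zero.

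\begin{lemma}\label{attach}
Let $A\subset H$ be finite, and let $(C_i,T_i,\varphi_i)$, for $1\le i\le m$, be as above. Assume that the sum of the spaces $\spn{2T_i}_{d-2}$ is direct. Assume also that $A$ and the schemes $C_i\cap H$ are pairwise disjoint, with $(d-1)$-independent union. Then the relations on $A\cup T_1\cup\dots\cup T_m$ correspond bijectively to the identities
$$\Phi(A,v)+\sum c_i\varphi_i=0,\qquad c_i\in\KK,\quad X_0(v_p)=0\text{ for all }p\in A.$$
\end{lemma}

\begin{proof}
Write a relation as $\psi_0+\sum\psi_i=0$, with $\psi_0=\Phi(A,v)$ and $\psi_i\in\spn{2T_i}_d$. Since $X_0^2\psi_0=0$, the first assumption gives $X_0^2\psi_i=0$ for all $i$. The set $T_i$ is $(d-4)$-independent. So \eqref{leibniz} and Lemma \ref{tangent}, in degree $d-2$, show that $\psi_i\in\spn{2T_i\cap C_i}_d$.

Now $X_0\psi_i$ annihilates the multiples of $X_0$ and the ideal of $C_i$, so it lies in $\spn{C_i\cap H}_{d-1}$. Also $X_0\psi_0$ is the functional $G\mapsto\sum_{p\in A}X_0(v_p)G(p)$. By the second assumption, $X_0(v_p)=0$ for all $p\in A$ and $X_0\psi_i=0$ for all $i$. Hence $\psi_i\in\KK\varphi_i$. The converse is clear.
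\end{proof}

The first application imitates the $2$-sum of matroids.

\begin{lemma}\label{lift}
If a circuit of $y$ points spans $\PP^{n-1}$, then a circuit of $y+d-1$ points spans $\PP^n$.
\end{lemma}

\begin{proof}
Let $S$ be a circuit of $H=\PP^{n-1}$ spanning $H$, with relation $v$. Call $p\in S$ {\it bad} if $v_q\in\KK p$ for all $q\ne p$. As $y\ge3$, at most one point is bad. We choose a point $p$ which is not bad and has $v_p\notin\KK p$. If there is a bad point, any other point will do. Otherwise such a $p$ exists because $S$ is $d$-independent, by Lemma \ref{basic}(ii).

Translate the circuit of Example \ref{conic} to a circuit $T\cup\{p\}$ on a conic $C\not\subset H$, so that its relation has the component $v_p$ at $p$. Then $C\cap H$ is the degree two scheme at $p$ in the direction $v_p$, and we may take $\varphi=\Phi(p,v_p)$.

Set $A=S\setminus\{p\}$. We claim that $A\cup(C\cap H)$ is $(d-1)$-independent. Otherwise there is a non-trivial identity $\sum_{q\in A}c_qG(q)+\partial_wG(p)=0$ on $R_{d-1}$, with $w\in\KK p+\KK v_p$. Taking $G=\partial_pF$ gives
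$$\sum_{q\in A}c_q\partial_pF(q)+(d-1)\partial_wF(p)=0\qquad\text{for all }F\in R_d.$$
This is a non-zero relation on $S$ in $H$, so it is proportional to $v$. Then $p$ is bad, a contradiction.

By Lemma \ref{attach}, the relations on $A\cup T$ correspond to the multiples of $v$. So $A\cup T$ is a circuit, and it spans $\PP^n$.
\end{proof}

\begin{lemma}\label{hub}
Assume that $\PP^{n-1}$ contains a free circuit of $y$ points. Let $m\ge1$ satisfy
$$m\le\frac{N_{n,d-2}}{(n+1)d}-(n+1)d,\qquad y+2m\le N_{n-1,d-1},\qquad ny+m\le N_{n-1,d}.$$
Then a circuit of $y+md$ points spans $\PP^n$.
\end{lemma}

\begin{proof}
Let $A\subset H$ be the free circuit, with relation $v$. Take $m$ general translates $(C_i,T_i)$ of a conic with $d$ marked points. By Lemma \ref{transl}, the sum of the $\spn{2T_i}_{d-2}$ is direct. The conics cut $2m$ general points on $H$. So Lemma \ref{basic}(ii) and the second inequality give the other assumption of Lemma \ref{attach}.

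Each $\varphi_i$ can be moved independently by the linear group of $H$, which acts irreducibly on $\spn H_d$. By the third inequality, the $\varphi_i$ are therefore independent modulo $\spn{2A\cap H}_d$. By Lemma \ref{attach}, the space of relations on $A\cup\bigcup T_i$ is one-dimensional.

For all $(A',v')$ in an open neighbourhood of $(A,v)$, taken inside $H$, the following hold: $A'$ spans $H$, all $v'_p$ are non-zero, and $A'\cup\bigcup T_i$ has at most one relation up to scalars. Since $v$ is free, the image of this neighbourhood under $\Phi$ contains a neighbourhood of $0$ in $\spn H_d$. So we can choose $(A',v')$ with $\Phi(A',v')+\tau\sum\varphi_i=0$ and $\tau\ne0$. Then $A'\cup\bigcup T_i$ is a circuit spanning $\PP^n$.
\end{proof}

\begin{proposition}\label{range}
Assume either that $n=3$ and $d\ge1000$, or that $(n-1,d)$ is large. Set $y_0=\lfloor0.15d^2\rfloor$ in the first case and $y_0=\lfloor N_{n-1,d}/(n+1)\rfloor$ in the second. If $y_0<x\le N/(n+1)$, then a circuit of $x$ points spans $\PP^n$.
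\end{proposition}

\begin{proof}
Set $N'=N_{n-1,d}$, $N''=N_{n,d-2}$ and $m_0=\lfloor N''/((n+1)d)\rfloor-(n+1)d$. Let $y_0-d<y\le y_0$ and $1\le m\le m_0$.

There is a free circuit of $y$ points in $\PP^{n-1}$. For $n=3$ this is Lemma \ref{plane}. For $n\ge4$ it is Proposition \ref{top}(i), because $N'\ge ny\ge\frac45N'-nd\ge\frac34N'$.

Since $N''\le N_{n,d-1}=dN'/n$, we have $m\le N'/(n(n+1))$. Also $ny\le0.9N'$ if $n=3$, and $ny\le nN'/(n+1)$ if $n\ge4$. In both cases $ny+m\le N'$, and
$$y+2m\le\frac{2N'}n\le\frac{dN'}{n+d-1}=N_{n-1,d-1}.$$
So Lemma \ref{hub} gives all $x$ with $y_0<x\le y_0+m_0d$.

It remains to see that this interval reaches the range of Proposition \ref{top}(i). For $n=3$,
$$4m_0d\ge N''-4d-16d^2\ge0.99N-0.1N>\tfrac34N.$$
For $n\ge4$ we have $N'+N''=N\big(1-\frac{nd}{(n+d)(n+d-1)}\big)\ge0.74N$, and so
$$(n+1)(y_0+m_0d)\ge N'+N''-2(n+1)^2d^2\ge0.73N>\tfrac23N.$$
\end{proof}

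\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{nec}, we only need to realize the admissible values. Once $(n,d)$ is large, Proposition \ref{top}(ii) allows us to assume $x\le N/(n+1)$. By Lemma \ref{basic}(i), a circuit of $x$ points spanning $\PP^n$ is then enough.

In the notation of Proposition \ref{oncurves}, if $\delta\le d-1$ and $a\ge2$, then $2g(a-1)\le d-2$. Hence
\begin{equation}\label{abound}
d\ge(a-1)(a-2)+4 .
\end{equation}

\quad (I) Assume $d\ge1000$. Theorem \ref{low} covers the admissible $x$ with $2x<(n+d/6)d$. We prove by induction on $n\ge3$ that there is a spanning circuit whenever
$$(n+d/6)d/2\le x\le N/(n+1).$$

Suppose $2x\le(n+d/3-1)d$, and take the least $k$ with $\delta\ge0$. Then $d/6-1\le k\le d/3$ and $\delta\le d-1\le2g(k)$. By \eqref{abound} we have $a\le\sqrt d+2$, so Proposition \ref{oncurves}(i) applies.

If $x>y_0$, we apply Proposition \ref{range}. For $n=3$ these two cases cover everything, since $2y_0\le0.3d^2$.

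For $n\ge4$ and any remaining $x$, the integer $y=x-d+1$ satisfies
$$(n-1+d/6)d/2\le y\le N_{n-1,d}/n.$$
We conclude by induction and Lemma \ref{lift}.

\smallskip
\quad (II) Now fix $d$ with $34\le d<1000$. It suffices to treat all sufficiently large $n$. Choose $n_0$ such that $(n_0,d)$ is large, and set $x_0=\lfloor N_{n_0,d}/(n_0+1)\rfloor$. For every $n\ge n_0$ there is a spanning circuit whenever
$$x_0+(n-n_0)(d-1)\le x\le N/(n+1).$$
For $n=n_0$ this is Proposition \ref{top}(i). For $n>n_0$ use Proposition \ref{range} if $x>y_0$, and induction with Lemma \ref{lift} otherwise.

Let $x$ be a smaller admissible value, and let $k\ge0$ be minimal with $2x\le(n+k)d+3$. Then $-1\le\delta\le\min(2g(k),d-2)$, and $k\le2n$ when $n$ is sufficiently large. We have $d\ge3a+13$: this is clear for $a\le7$, and follows from \eqref{abound} for $a\ge8$. Proposition \ref{oncurves}(ii) completes the proof. \qed

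\begin{thebibliography}{99}

\bibitem{AM} J. Ahn, J. Migliore, {\it Some geometric results arising from the Borel fixed property}, J. Pure Appl. Algebra 209 (2007), 337--360.

\bibitem{AH} J. Alexander, A. Hirschowitz, {\it Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem{BB1} E. Ballico, M.C. Brambilla, {\it Minimal Terracini loci in projective space}, arXiv:2306.07161.

\bibitem{BB2} E. Ballico, M.C. Brambilla, {\it Minimal Terracini loci in the plane: gaps and non-gaps}, arXiv:2401.17930.

\bibitem{BC21} E. Ballico, L. Chiantini, {\it On the Terracini locus of projective varieties}, Milan J. Math. 89 (2021), 1--17.

\bibitem{Be} D.I. Bernstein, {\it Generic symmetry-forced infinitesimal rigidity: translations and rotations}, SIAM J. Appl. Algebra Geom. 6 (2022), 190--215.

\bibitem{BlC1} A.T. Blomenhofer, A. Casarotti, {\it Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

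\bibitem{BlC2} A. Blomenhofer, A. Casarotti, {\it On defectivity of joins, reducible secants and Fr\"oberg's conjecture}, arXiv:2509.10443.

\bibitem{Ca} G. Caviglia, {\it Bounds on the Castelnuovo--Mumford regularity of tensor products}, Proc. Amer. Math. Soc. 135 (2007), 1949--1957.

\bibitem{DS} H. Dao, S. Suresh-Babu, {\it Endomorphism towers of graded powers, syzygies and points in projective space}, arXiv:2612.25415.

\bibitem{Gi} D. Giaimo, {\it On the Castelnuovo--Mumford regularity of connected curves}, Trans. Amer. Math. Soc. 358 (2006), 267--284.

\bibitem{Gr} M. Green, {\it Generic initial ideals}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem{LL} H. Li, X. Liu, {\it Sharp bounds for minimal dependencies of linear-form powers}, arXiv:2606.24349.

\bibitem{MZ} D. Mirandola, G. Z\'emor, {\it Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

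\end{thebibliography}

\end{document}
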